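\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm}
\theoremstyle{plain}
\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}
\newtheorem{maincorollary}{Corollary}
\newtheorem{lemma}{Lemma}[section]
\numberwithin{equation}{section}

\newcommand{\vep}{\varepsilon}
\newcommand{\La}{\Lambda}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\bN}{\mathbb{N}}
\newcommand{\ov}{\overline}
\newcommand{\un}{\underline}

\begin{document}
\title{Entropy and Poincar\'e recurrence at a fixed scale}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Metric entropy is known to be the exponential growth rate of return times to dynamical balls, once their radius is sent to zero. We determine what remains true when the radius $\vep$ is fixed. Take any ergodic measure such that no iterate of the map moves almost every point by less than $\vep$. Up to subexponential factors, the return time lies between the inverse measures of the dynamical balls of radii $\vep'$ and $\vep/2$, for any $\vep'>\vep$. We deduce inequalities between the growth rates of return times, the Brin--Katok entropies and the $\vep$-entropy, and we prove that there are no others: all left-continuous functions of $\vep$ that obey them occur. In particular both radii are optimal. We also construct a $C^\infty$ interval map, with a measure of positive Lyapunov exponent, for which the growth rate fails to exist at every small radius.
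\end{abstract}

\maketitle

\section{Introduction}

The entropy of an ergodic measure can be read from a single typical orbit. Wyner and Ziv~\cite{WZ89} and Ornstein and Weiss~\cite{OW93} showed that the time a point needs to come back to its own $n$-cylinder of a finite partition $\cQ$ grows exponentially with rate $h_\mu(f,\cQ)$. This holds for each fixed partition, and it says that the return time is roughly the inverse of the measure of the cylinder.

On a compact metric space it is natural to replace cylinders by dynamical balls $B(x,n,\vep)$, as Katok~\cite{Ka80} and Brin and Katok~\cite{BK83} did for other entropy formulas. Let $R_n(x,\vep)$ be the first return time of $x$ to $B(x,n,\vep)$. Downarowicz and Weiss~\cite{DW04} proved that
\begin{equation}\label{eq.DW}
h_\mu(f)=\lim_{\vep\to0}\liminf_{n\to\infty}\frac1n\log R_n(x,\vep)
=\lim_{\vep\to0}\limsup_{n\to\infty}\frac1n\log R_n(x,\vep)
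\end{equation}
almost everywhere. Varandas~\cite[Theorem A]{Va09} gave a direct combinatorial proof. Extending a result of~\cite{ACS03}, he also showed that minimal return times to dynamical balls grow linearly, under specification and positive entropy. These results were carried over to balls with mistakes in~\cite{RVZ12}; see also~\cite{HY14}.

Formula \eqref{eq.DW} does not identify the growth rate at any given radius, and for infinite entropy it only says that the rates are unbounded. The exact analogue of the Ornstein--Weiss theorem would be the following statement:
\begin{quote}
$(\ast)$ for each small $\vep$, the sequences $\frac1n\log R_n(x,\vep)$ and $-\frac1n\log\mu(B(x,n,\vep))$ converge, and have the same limit.
\end{quote}
Statements of this type are known in the theory of approximate pattern matching under strong mixing assumptions~\cite{LS97,YK98,DK02}. Without mixing, the closest work we know is of two kinds. Downarowicz~\cite{Do05} compared the ways in which several approximations to entropy, including the one by return times, converge as the scale tends to zero, in systems of finite topological entropy. In mean dimension theory, entropies defined by coverings, by partitions and by the measure of dynamical balls have been compared at proportional scales~\cite{LT18,GS21,Shi22}.

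Our purpose is to settle the problem at a fixed scale for arbitrary ergodic measures. We prove two-sided bounds on $R_n(x,\vep)$ which hold at each radius, allow infinite entropy and contain \eqref{eq.DW}. We then show that the resulting inequalities between growth rates are the only ones. It follows that both halves of $(\ast)$ are false in general. Convergence can fail at every small radius even for a $C^\infty$ map of the interval.

Returns at times larger than $n$ are treated by conditioning on the future, as Kontoyiannis~\cite{Ko98} does for cylinders. Returns at smaller times are a new difficulty, because closeness at scale $\vep$ is not transitive: an orbit may stay close to its own shift without being close to a periodic one. We handle them by exchanging alternate blocks between two orbits and counting four-cycles. Our examples insert rare blocks into an independent process, in the spirit of Shields' counterexamples for waiting times~\cite{Sh93}. The smooth one also uses small horseshoes, an idea that goes back to Misiurewicz~\cite{Mi73}.

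Section~\ref{s.statement} contains the statements and Section~\ref{s.prelim} some preparatory lemmas. The bounds are proved in Section~\ref{s.recurrence} and the examples are built in Section~\ref{s.examples}. The corollaries are deduced in Section~\ref{s.applications}.

\section{Statement of the main results}\label{s.statement}

Let $f$ be a continuous map of a compact metric space $(X,d)$ and let $\mu$ be an ergodic invariant probability measure. Put $d_n(x,y)=\max_{0\le j<n}d(f^jx,f^jy)$ and
$$
B(x,n,\vep)=\{y: d_n(x,y)<\vep\},\qquad
R_n(x,\vep)=\inf\{k\ge1: f^kx\in B(x,n,\vep)\}.
$$

\begin{maintheorem}\label{thmA}
Let $0<\vep<\vep'$ and $\eta>0$. For $\mu$-almost every $x$ and all large $n$,
\begin{equation}\label{eq.upper}
R_n(x,\vep)\le\frac{n^2}{\mu(B(x,n,\vep/2))}.
\end{equation}
If there is no $k\ge1$ such that $d(f^kx,x)<\vep$ almost everywhere, then also
\begin{equation}\label{eq.lower}
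R_n(x,\vep)\ge\frac{e^{-\eta n}}{\mu(B(x,n,\vep'))}
\end{equation}
for $\mu$-almost every $x$ and all large $n$.
\end{maintheorem}

If such a $k$ exists then $R_n(x,\vep)\le k$ almost everywhere for all $n$, so the theorem covers every radius. This alternative cannot be omitted, as the time-$t$ map of an Anosov flow with $t$ small shows. Set
$$
\rho_\mu=\inf_{k\ge1}\ \operatorname*{ess\,sup}_x\, d(f^kx,x).
$$
Then \eqref{eq.lower} applies when $\vep<\rho_\mu$, and return times are bounded when $\vep>\rho_\mu$. We will see that $\rho_\mu>0$ whenever $h_\mu(f)>0$.

We now pass to growth rates. The quantities
\begin{align*}
\ov h(\vep)&=\limsup_{n\to\infty}\tfrac1n\log R_n(x,\vep),&
\ov b(\vep)&=\limsup_{n\to\infty}-\tfrac1n\log\mu(B(x,n,\vep)),\\
\un h(\vep)&=\liminf_{n\to\infty}\tfrac1n\log R_n(x,\vep),&
\un b(\vep)&=\liminf_{n\to\infty}-\tfrac1n\log\mu(B(x,n,\vep))
\end{align*}
are almost everywhere constant. We compare them with the \emph{$\vep$-entropy}
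$$
E(\vep)=\lim_{n\to\infty}\frac1n\inf_\xi H_\mu(\xi),
$$
where $\xi$ ranges over the finite Borel partitions whose atoms have $d_n$-diameter less than $\vep$. This is the metric version of the entropy of a cover in~\cite{Ro03}. It is finite, it is at most $h_\mu(f)$, and it tends to $h_\mu(f)$ as $\vep\to0$. All five functions are non-increasing.

\begin{maintheorem}\label{thmB}
For every $\vep>0$ we have $\ov h(\vep)\le E(\vep)$ and $\ov b(\vep)\le E(\vep)$. If $\vep<\rho_\mu$ and $\vep'>\vep$, then
\begin{equation}\label{eq.sandwich}
E(2\vep')\le\un h(\vep)\le\ov h(\vep)\le E(\vep).
\end{equation}
Moreover, for all but countably many $\vep\in(0,\rho_\mu)$,
\begin{equation}\label{eq.chain}
E(2\vep)\le\un b(\vep)\le\min\{\ov b(\vep),\un h(\vep)\}
\le\max\{\ov b(\vep),\un h(\vep)\}\le\ov h(\vep)\le E(\vep).
\end{equation}
\end{maintheorem}

Letting $\vep\to0$ gives \eqref{eq.DW}. The next result is the converse.

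\begin{maintheorem}\label{thmC}
Let $F_0,\dots,F_4:(0,\infty)\to[0,\infty)$ be non-increasing, left-continuous functions that vanish on $(1,\infty)$ and satisfy
$$
F_0(2\vep)\le F_4(\vep)\le\min\{F_3(\vep),F_2(\vep)\}
\le\max\{F_3(\vep),F_2(\vep)\}\le F_1(\vep)\le F_0(\vep)
$$
for all $\vep>0$. Then there is an ergodic measure $\mu$ for the full shift over a compact alphabet, with $\rho_\mu\ge1$, such that at every $\vep>0$
$$
E=F_0,\qquad \ov h=F_1,\qquad \un h=F_2,\qquad \ov b=F_3,\qquad \un b=F_4 .
$$
\end{maintheorem}

For instance, take $F_0(\vep)=\max\{0,\log(1/\vep)\}$ and $G(\vep)=F_0(2\vep)$. With $F_1=F_3=F_0$ and $F_2=F_4=G$, the sequence $\frac1n\log R_n(x,\vep)$ reaches both ends of the interval $[E(2\vep),E(\vep)]$ in the limit, at every radius. With $F_1=F_2=F_0$ and $F_3=F_4=G$, both limits in $(\ast)$ exist but they differ, and $\vep/2$ cannot be replaced by a larger radius in \eqref{eq.upper}. With all five functions equal, $\vep'$ cannot be taken smaller than $\vep$ in \eqref{eq.lower}.

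Smoothness and hyperbolicity do not restore convergence.

\begin{maintheorem}\label{thmD}
There are a $C^\infty$ map $f:[0,1]\to[0,1]$ and an ergodic measure $\mu$ with positive entropy and positive Lyapunov exponent such that
$$
\un h(\vep)<\ov h(\vep)\quad\text{and}\quad\un b(\vep)<\ov b(\vep)
\qquad\text{for every }0<\vep<1/100 .
$$
\end{maintheorem}

We do not know whether $f$ can be taken real analytic, or $\mu$ absolutely continuous.

We end this section with three consequences of Theorem~\ref{thmB}. Following Bowen~\cite{Bo72}, let $h^*(\vep)$ be the supremum over $x$ of the topological entropy of the set $\{y: d(f^jx,f^jy)\le\vep\text{ for all }j\ge0\}$. The map is \emph{entropy-expansive} if $h^*(\vep)=0$ for some $\vep>0$.

\begin{maincorollary}\label{cor1}
If $\vep<\rho_\mu$ and $\vep'>\vep$, then $h_\mu(f)\le\un h(\vep)+h^*(2\vep')$. In particular, if $f$ is entropy-expansive then $(\ast)$ holds, and the common limit is $h_\mu(f)$.
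\end{maincorollary}

When the entropy is infinite, return times measure how fast it diverges. The limits below are measure theoretic counterparts of the upper and lower metric mean dimensions (see~\cite{LT18,GS21}).

\begin{maincorollary}\label{cor2}
The number $\limsup_{\vep\to0}F(\vep)/|\log\vep|$ is the same for each of the five functions $F=E,\ov h,\un h,\ov b,\un b$. So is the corresponding lower limit.
\end{maincorollary}

Finally, let $S_n(x,\vep)$ be the least $k\ge1$ for which $f^{-k}B(x,n,\vep)$ meets $B(x,n,\vep)$. Theorem B of~\cite{Va09} states that $S_n(x,\vep)/n$ tends to $1$ in the double limit, under specification and positive entropy. At a fixed radius we obtain a logarithmic error.

\begin{maincorollary}\label{cor3}
Assume $h_\mu(f)>0$. For every small $\vep$ and $\mu$-almost every $x$,
$$
\limsup_{n\to\infty}\frac{n-S_n(x,\vep)}{\log n}\le\frac1{\un h(2\vep)}<\infty .
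$$
If $f$ has the specification property, then $S_n(x,\vep)=n+O(\log n)$.
\end{maincorollary}

\section{Preliminaries}\label{s.prelim}

\subsection{Metric entropy}

We write $\cQ^{(n)}=\bigvee_{j<n}f^{-j}\cQ$ and denote by $R_A$ the first return time to a set $A$. We use the Shannon--McMillan--Breiman theorem, and Kac's inequality $\int_AR_A\,d\mu\le1$.

Since $B(x,n,\vep)\subset f^{-1}B(fx,n-1,\vep)$, none of the four growth rates increases when $x$ is replaced by $fx$. By ergodicity they are almost everywhere constant. The infimum in the definition of $E$ is subadditive in $n$, so the limit exists and equals the infimum over $n$.

\begin{lemma}\label{l.basic}
$E(\vep)$ is finite and increases to $h_\mu(f)$ as $\vep\to0$. If $\rho_\mu=0$ then $h_\mu(f)=0$.
\end{lemma}

\begin{proof}
If $\cQ$ is a finite partition of diameter less than $\vep$, then $E(\vep)\le h_\mu(f,\cQ)$. Conversely, let $\cP$ be a finite partition with $\mu(\partial\cP)=0$. The set $V_\vep=\{x:B(x,\vep)\not\subset\cP(x)\}$ has measure tending to $0$ with $\vep$. If $\xi$ has $d_n$-diameter less than $\vep$ and $j<n$, then $\xi(x)$ determines $\cP(f^jx)$ unless $f^jx\in V_\vep$. By Fano's inequality, $H_\mu(f^{-j}\cP\mid\xi)\le\beta(\vep)$, where $\beta(\vep)\to0$ does not depend on $j,n,\xi$. Hence $h_\mu(f,\cP)\le E(\vep)+\beta(\vep)$. Such partitions $\cP$ suffice to compute $h_\mu(f)$.

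If $\rho_\mu=0$, there are $k_i\ge1$ with $\varphi\circ f^{k_i}\to\varphi$ in $L^1(\mu)$ for continuous $\varphi$, and hence for all $\varphi\in L^1(\mu)$. So each finite partition $\cP$ is measurable mod $0$ with respect to $\bigvee_{j\ge1}f^{-j}\cP$, and $h_\mu(f,\cP)=0$.
\end{proof}

\subsection{Combinatorial lemmas}

The first lemma combines Shannon's random covering with the division of orbits into blocks used in~\cite{OW93,Va09}.

\begin{lemma}\label{l.cover}
If $0<\vep<\vep'$ then $E(2\vep')\le\un b(\vep)$.
\end{lemma}

\begin{proof}
Let $a>\un b(\vep)$. Almost every point lies in infinitely many of the sets $G_n=\{x:\mu(B(x,n,\vep))\ge e^{-an}\}$. Draw $\lceil ne^{an}\rceil$ independent points with law $\mu$. A given $x\in G_n$ is at $d_n$-distance at least $\vep$ from all of them with probability at most $e^{-n}$. So there is a set $C_n$ with $\#C_n\le2ne^{an}$ such that $W_n=\bigcup_{c\in C_n}B(c,n,\vep)$ satisfies $\mu(G_n\setminus W_n)\le e^{-n}$. By Borel--Cantelli, almost every point lies in infinitely many $W_n$.

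Fix a finite partition $\cQ$ of diameter less than $\vep$, and let $\gamma>0$. Choose $N_0$ so that $4n^2\#C_n\le e^{(a+\gamma)n}$ for $n\ge N_0$. Then choose $N_1$ so that $W=\bigcup_{N_0\le n\le N_1}W_n$ has measure greater than $1-\gamma$.

Given $N$ and $x$, we produce a list, starting at $j=0$ and stopping at $j=N$. If $j\le N-N_1$ and $f^jx\in W$, record the first pair $(n,c)$, in some fixed order, with $N_0\le n\le N_1$, $c\in C_n$ and $f^jx\in B(c,n,\vep)$; then move to $j+n$. Otherwise record $\cQ(f^jx)$ and move to $j+1$. Grouping points with the same list gives a finite partition $\xi$ of $d_N$-diameter at most $2\vep$.

Give a pair $(n,c)$ the weight $1/(4n^2\#C_n)$, an atom of $\cQ$ the weight $1/(2\#\cQ)$, and a list the product of the weights of its entries. The weights of the possible entries sum to at most one, and no list is a proper prefix of another. So the weights of the lists sum to at most one. Therefore $H_\mu(\xi)$ is at most the mean of minus the logarithm of the weight, which gives
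$$
H_\mu(\xi)\le(a+\gamma)N+(\gamma N+N_1)\log(2\#\cQ).
$$
Divide by $N$, and let $N\to\infty$ and then $\gamma\to0$.
\end{proof}

The second lemma shows that if many words are close to their own shifts, then some word is close to the shifts of many others.

\begin{lemma}\label{l.box}
Let $\cQ$ be a finite set with a relation $\sim$, and let $1\le k\le n$. Call $j\in\{0,\dots,n+k-1\}$ even or odd according to the parity of $\lfloor j/k\rfloor$. Let $\nu$ be a probability on $\cQ^{n+k}$ under which the even coordinates are independent of the odd ones. Let $A$ be a nonempty set of words $w$ satisfying $w_j\sim w_{j+k}$ for all $j<n$. Then there is $w\in A$ with
$$
\nu\{w'\in A: w_j\sim w'_{j+k}\text{ for all }j<n\}\ge\nu(A)^3 .
$$
\end{lemma}

\begin{proof}
Write a word as $(u,v)$, where $u$ is its even part and $v$ its odd part. Let $w=(u,v)$ and $w'=(u',v')$ be independent with law $\nu$. By two applications of the Cauchy--Schwarz inequality, the four words $(u,v)$, $(u,v')$, $(u',v)$, $(u',v')$ all lie in $A$ with probability at least $\nu(A)^4$. On this event $w_j\sim w'_{j+k}$ for all $j<n$: for even $j$ because $(u,v')\in A$, and for odd $j$ because $(u',v)\in A$. Now condition on $w\in A$.
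\end{proof}

\section{Dynamical balls and recurrence}\label{s.recurrence}

\subsection{Proof of Theorem~\ref{thmA}}

Put $B_y=B(y,n,\vep/2)$. If $x\in B_y$ then $B_y\subset B(x,n,\vep)$, so $R_n(x,\vep)\le R_{B_y}(x)$. By Fubini's theorem and Kac's inequality,
$$
\int R_n(x,\vep)\,\mu(B_x)\,d\mu(x)=\int\!\!\int_{B_y}R_n(x,\vep)\,d\mu(x)\,d\mu(y)\le1 .
$$
Markov's inequality and Borel--Cantelli give \eqref{eq.upper}.

We turn to \eqref{eq.lower}. Fix a finite partition $\cQ$ of diameter less than $(\vep'-\vep)/2$, and put $h=h_\mu(f,\cQ)$. We identify a word in $\cQ^N$ with the corresponding cylinder, and write $x_j=\cQ(f^jx)$. Set $Q\sim Q'$ if the atoms $Q$ and $Q'$ are at distance less than $\vep$. For a word $w$ of length at least $n$, let
$$
\cN_n(w)=\{y: w_j\sim y_j\text{ for all }j<n\}.
$$
If $w$ is an initial word of $x$, then
\begin{equation}\label{eq.nbhd}
B(x,n,\vep)\subset\cN_n(w)\subset B(x,n,\vep').
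\end{equation}
We consider separately three ranges for a time $k$ with $f^kx\in B(x,n,\vep)$.

\smallskip
\emph{Long returns: $k\ge n$.} Let $\cF_n$ be the $\sigma$-algebra $\bigvee_{j\ge n}f^{-j}\cQ$. The chain rule for the information function gives
$$
I_\mu(\cQ^{(n)}\mid\cF_n)=\sum_{j<n}I_\mu(\cQ\mid\cF_1)\circ f^j .
$$
By Birkhoff's theorem this is $nh+o(n)$ almost everywhere, and so is $I_\mu(\cQ^{(n)})$. Thus, for almost every $x$ and all large $n$, the point $x$ lies in the set
$$
G_w=\{\mu(w\mid\cF_n)\le e^{\eta n}\mu(w)\}\in\cF_n,\qquad w=\cQ^{(n)}(x).
$$
For $k\ge n$ the set $f^{-k}\cN_n(w)$ belongs to $\cF_n$, and therefore
$$
\mu\big(w\cap G_w\cap f^{-k}\cN_n(w)\big)\le e^{\eta n}\mu(w)\,\mu(\cN_n(w)).
$$
Summing over $n\le k\le e^{-2\eta n}/\mu(\cN_n(w))$ and over the words $w\in\cQ^n$ of positive measure gives at most $e^{-\eta n}$. By Borel--Cantelli and \eqref{eq.nbhd}, for almost every $x$ and all large $n$, every long return satisfies $k\ge e^{-2\eta n}/\mu(B(x,n,\vep'))$.

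\smallskip
\emph{Overlapping returns: $k_0\le k\le n$.} Choose $m$ with $H_\mu(f^{-m}\cQ\mid\cQ^{(m)})<h+\eta/3$, and choose $k_0$ with $2m\log\#\cQ\le\eta k_0/3$. Let $p(\cdot\mid\cdot)$ be the conditional law of $x_m$ given $x_0,\dots,x_{m-1}$, chosen arbitrarily on null cylinders.

For $k_0\le k\le n$ put $N=n+k$ and define a probability $\nu$ on $\cQ^N$ as follows. Cut $\{0,\dots,N-1\}$ into consecutive blocks of length $k$, the last possibly shorter. Different blocks are independent. In each block the first $m$ letters are independent and uniform, and each later letter is drawn from $p$ given the previous $m$ letters. There are at most $2N/k$ blocks, so
$$
\nu(w)\ge e^{-\eta N/3}\prod_{j=m}^{N-1}p(w_j\mid w_{j-m}\cdots w_{j-1}).
$$
Apply Birkhoff's theorem to this product and the Shannon--McMillan--Breiman theorem to $\mu(w)$. We find that, for almost every $x$, all large $n$ and all $k\in[k_0,n]$, the word $w=\cQ^{(N)}(x)$ satisfies the first of the inequalities
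\begin{equation}\label{eq.compare}
e^{-\eta N}\mu(w)\le\nu(w)\le e^{\eta N}\mu(w).
\end{equation}
The words that violate the second have total $\mu$-measure at most $e^{-\eta N}$. This is summable over $k\le n$ and $n$, so we may assume both inequalities.

Let $A=A_{n,k}$ be the set of words $w\in\cQ^N$ that satisfy \eqref{eq.compare}, have $w_j\sim w_{j+k}$ for all $j<n$, and have $\mu(\cN_n(w))<e^{-7\eta N}$. If $A$ is nonempty, take $w\in A$ as in Lemma~\ref{l.box}. The cylinders $w'$ counted there lie in $f^{-k}\cN_n(w)$, so
$$
\nu(A)^3\le e^{\eta N}\mu(\cN_n(w))\le e^{-6\eta N}.
$$
Hence $\mu(A)\le e^{\eta N}\nu(A)\le e^{-\eta N}$, which is again summable. So almost every $x$ avoids all the sets $A_{n,k}$ when $n$ is large. For such $x$ and $n$, an overlapping return forces
$$
\mu(B(x,n,\vep'))\ge e^{-7\eta N}\ge e^{-14\eta n}.
$$

\smallskip
\emph{Bounded returns: $k<k_0$.} By hypothesis the set $\{y:d(f^ky,y)\ge\vep\}$ has positive measure, so almost every orbit visits it. Thus $f^kx\notin B(x,n,\vep)$ for all large $n$.

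\smallskip
Altogether $R_n(x,\vep)\,\mu(B(x,n,\vep'))\ge e^{-14\eta n}$ for almost every $x$ and all large $n$. Since $\eta$ is arbitrary, \eqref{eq.lower} follows. \qed

\subsection{Proof of Theorem~\ref{thmB}}

Let $\xi$ be a finite partition of $d_m$-diameter less than $\vep$, and put $\xi_n=\bigvee_{j<n}f^{-jm}\xi$. Then $\xi_n(x)\subset B(x,mn,\vep)$. Kac's inequality on each atom gives $\int R_{\xi_n(x)}(x)\,\mu(\xi_n(x))\,d\mu\le1$. Hence $R_{mn}(x,\vep)\le n^2/\mu(\xi_n(x))$ for almost every $x$ and all large $n$.

By the Shannon--McMillan--Breiman theorem for $f^m$, which need not be ergodic, $-\frac1n\log\mu(\xi_n(x))$ converges almost everywhere to a function with integral $h_\mu(f^m,\xi)\le H_\mu(\xi)$. Dynamical balls decrease with their length, and the rates are constant almost everywhere. So $\ov h(\vep)$ and $\ov b(\vep)$ are at most $H_\mu(\xi)/m$, and therefore at most $E(\vep)$.

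Now let $\vep<\rho_\mu$ and $\vep'>\vep$. By \eqref{eq.lower},
\begin{equation}\label{eq.bh}
\un b(\vep')\le\un h(\vep)\qquad\text{and}\qquad\ov b(\vep')\le\ov h(\vep).
\end{equation}
Using \eqref{eq.bh} at an intermediate radius, together with Lemma~\ref{l.cover}, we obtain \eqref{eq.sandwich}. Letting $\vep'$ decrease to $\vep$ gives \eqref{eq.chain} whenever $\un b$ and $\ov b$ are continuous at $\vep$ and $E$ is continuous at $2\vep$. By monotonicity this excludes only countably many radii. \qed

\section{Prescribed recurrence rates}\label{s.examples}

Both examples are built on one symbolic process. It consists of independent signs, some of which are replaced by a neutral letter on long stretches of time. A neutral letter will be close to both signs, so these stretches enlarge dynamical balls and produce early returns. There are four neutral letters, one for each growth rate. The stretches of a given letter occur either at all lengths or only at very sparse lengths, and they either come soon or take very long to reach.

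\subsection{The symbolic model}

Let $Z$ be the set of $2$-adic integers $z=\sum_{a\ge0}z_a2^a$ that are not ordinary integers, with Haar measure $\lambda$. Put
$$
\theta(z)=\sum_{a\ge0}z_a2^{-a-1},\qquad v(z)=\min\{a:z_a=0\}.
$$
Then $\theta$ is uniformly distributed, and $v(z)$ is the $2$-adic valuation of $z+1$. We have
\begin{equation}\label{eq.marker}
v(z+j)\equiv v(z'+j)\ (\mathrm{mod}\ 2)\ \text{ for }0\le j<2^{M+1}
\quad\Longrightarrow\quad z\equiv z'\ (\mathrm{mod}\ 2^M).
\end{equation}
Indeed, if $z-z'$ has valuation $a<M$, there is $j<2^{a+2}$ with $v(z+j)=a+1$, and then $v(z'+j)=a$.

Let $\bN=\{0,1,\dots\}$ and $\Omega=Z\times\{+,-\}^{\bN\times\bN}$. Let $\bP$ be the product of $\lambda$ and the uniform Bernoulli measure. The map $T(z,\omega)=(z+1,(\omega_{j+1,i})_{j,i})$ preserves $\bP$ and is ergodic. We write $x=(z,\omega)$ and $y=(z',\omega')$ for points of $\Omega$.

An integer $k\ge4$ is called a \emph{level}. Put $q_k=2^{k^2+k}$ and define two \emph{blocks} of digit positions,
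$$
A_k=[k^2,k^2+k),\qquad A_k'=[q_k^2+q_k,\,q_k^2+q_k+k).
$$
All blocks are pairwise disjoint, and no block contains both $k^2-1$ and $k^2$. A block \emph{vanishes} at $z$ if all the digits of $z$ in it are zero. The probabilities of these events, over all blocks, sum to $1/4$. The levels $k(1)=4$ and $k(l+1)=q_{k(l)}^2$ are called \emph{sparse}.

Assign to each level a \emph{kind} $\kappa_k\in\{1,2,3,4\}$ and a \emph{cutoff} $s_k\in2^{-k}\bN$ so that:
\begin{itemize}
\item sparse levels have kind $2$ or $4$, and the other levels have kind $1$ or $3$;
\item for each dyadic rational $s\ge0$, the pairs $(2,s)$ and $(4,s)$ occur infinitely often, and the pairs $(1,s)$ and $(3,s)$ occur infinitely often with bounded gaps.
\end{itemize}
For kinds $1$ and $2$, let $D_k$ be the set of $z$ at which $A_k$ vanishes. For kinds $3$ and $4$, let $D_k$ be the set at which both $A_k$ and $A_k'$ vanish.

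A pair $(j,i)\in\bN\times\bN$ is a \emph{cell}, and its \emph{height} for $x$ is $i+\theta(z+j)$. The level $k$ \emph{covers} the cell if $z+j\in D_k$ and the height is at least $s_k$. Note that the condition on the height depends only on $z$ modulo $2^k$. A cell that no level covers is \emph{open}. The \emph{letter}
$$
\ell_{j,i}(x)\in\Sigma=\{+,-,1,2,3,4\}
$$
is $\omega_{j,i}$ if the cell is open, and otherwise it is the kind of the least level that covers it. Thus $\ell_{j,i}(x)=\ell_{0,i}(T^jx)$.

Let $N_n(z,s)$ be the number of open cells with $j<n$ and height less than $s$, and put
$$
\La(s)=\log2\int N_1(z,s)\,d\lambda(z).
$$
The function $\La$ is continuous, non-decreasing and unbounded, and $\La(0)=0$. By Borel--Cantelli and Birkhoff's theorem, almost every $z$ has the following properties.
\begin{enumerate}
\item[(P1)] Only finitely many blocks vanish at $z$.
\item[(P2)] For large $n$, none of $z,\dots,z+n-1$ is congruent to $-1$ modulo $2^{\lceil n^{2/3}\rceil}$.
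\item[(P3)] $\frac1nN_n(z,s)\log2\to\La(s)$ for each dyadic $s$.
\end{enumerate}
Suppose that the condition in (P2) holds for $n$, that $z'\equiv z$ modulo $2^{\lceil n^{2/3}\rceil}$, and that $j<n$. Then $v(z'+j)=v(z+j)$, and adding $j$ to $z'$ changes no digit in a position $\ge n^{2/3}$.

For a sequence of sets $U_n(x)\subset\Omega$, let $\chi_1(U)$ and $\chi_2(U)$ be the upper and lower limits of
$$
\tfrac1n\log\inf\{p\ge1:T^px\in U_n(x)\}.
$$
Let $\chi_3(U)$ and $\chi_4(U)$ be the upper and lower limits of $-\frac1n\log\bP(U_n(x))$.

\begin{lemma}\label{l.U}
Fix a kind $\kappa$ and a dyadic $s\ge0$. Let $U_n(x)$ be the set of $y$ such that $z'\equiv z$ modulo $2^{\lceil n^{2/3}\rceil}$ and, for each cell with $j<n$,
$$
\ell_{j,i}(y)=\begin{cases}\kappa&\text{if the cell is open and has height}\ge s\text{ for }x,\\ \ell_{j,i}(x)&\text{otherwise.}\end{cases}
$$
Then $\chi_\kappa(U)\le\La(s)$ for almost every $x$.
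\end{lemma}

\begin{proof}
Consider the large $n$ for which there is a level $k\in[n^{1/3},n^{2/5}]$ with $(\kappa_k,s_k)=(\kappa,s)$. These are all large $n$ if $\kappa\in\{1,3\}$, and infinitely many $n$ if $\kappa\in\{2,4\}$. Note that $k^2=o(n)$. By (P1), no block in $[k^2,\infty)$ vanishes at $z$.

Call $z'$ \emph{admissible} if $z'\equiv z$ modulo $2^{k^2}$, $z'\in D_k$, and no block in $[k^2,\infty)$ other than $A_k$ and $A_k'$ vanishes at $z'$. Let $z'$ be admissible and $j<n$. By (P2), $z'+j\in D_k$ and $z+j\notin D_k$. For $k'\ne k$, either all the blocks defining $D_{k'}$ lie below $k^2$, or neither $z+j$ nor $z'+j$ lies in $D_{k'}$. So the levels below $k$ cover the same cells with $j<n$ for $x$ and for $y$, and the levels above $k$ cover none of them. It follows that $y\in U_n(x)$ as soon as $\omega'_{j,i}=\omega_{j,i}$ on the $N_n(z,s)$ open cells of height less than $s$.

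The admissible points have measure at least $\frac342^{-k^2-2k}$. So
$$
\bP(U_n(x))\ge\tfrac34\,2^{-k^2-2k-N_n(z,s)},
$$
and (P3) gives the lemma for $\kappa=3,4$.

Let $\kappa\in\{1,2\}$ and $\eta>0$. Asymptotically half of all positions lie outside the blocks. Hence, for almost every $z$ and all large $n$, there is such a position $b$ with $z_b=0$ and
$$
(\La(s)+\eta)n\le b\log2\le(\La(s)+2\eta)n .
$$
Modify $z$ by setting the digits in $A_k$ to $0$, setting digit $b$ to $1$, and choosing the digits in $[k^2+k,b)$ freely. At least $\frac342^{b-k^2-k}$ of the resulting points are admissible. Each has the form $z+p$, where $0<p<2^{b+1}$ and $p$ is a multiple of $2^{k^2}>n$.

Given $z$ and the signs $\omega_{j,i}$ with $j<n$, the required matchings of signs at these times $p$ are independent, each with probability $2^{-N_n(z,s)}$. By (P3) they all fail with probability at most $\exp(-e^{\eta n/2})$ for large $n$. Borel--Cantelli gives $\chi_\kappa(U)\le\La(s)+2\eta$.
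\end{proof}

Put $\cK_1=\{1\}$, $\cK_2=\{1,2\}$, $\cK_3=\{1,3\}$ and $\cK_4=\{1,2,3,4\}$.

\begin{lemma}\label{l.V}
Fix a kind $\kappa$, a dyadic $s\ge0$ and $\eta>0$. Let $V_n(x)$ be the set of $y$ such that $z'\equiv z$ modulo $2^M$ and
$$
\ell_{j,i}(y)\notin\{-\ell_{j,i}(x)\}\cup\cK_\kappa
$$
for each cell with $j<n$ that is open and has height less than $s$ for $x$. If $M$ is large enough, then $\chi_\kappa(V)\ge\La(s)-3\eta$ for almost every $x$.
\end{lemma}

\begin{proof}
Choose $k_0$ with $(s+1)\sum_{k>k_0}2^{1-k}\le\eta$, and let $M$ exceed all positions in the blocks of the levels $k\le k_0$. Call a level \emph{long} if $q_k>n$. Call $z'$ \emph{clear} if $z'+j\notin D_k$ whenever $j<n$ and $k$ is a long level with $\kappa_k\notin\cK_\kappa$.

Let $z'$ be clear and congruent to $z$ modulo $2^M$. Suppose that one of the $N_n(z,s)$ cells in the statement carries, for $y$, a kind outside $\cK_\kappa$. Then it is covered by a level $k>k_0$ that is not long. The vanishing of $A_k$ at $z'+j$ is periodic in $j$, with period $q_k\le n$ and density $2^{-k}$, so it occurs for at most $2^{1-k}n$ values of $j<n$. Hence there are at most $\eta n$ such cells.

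Consequently, given $z$ and $z'$, the event $y\in V_n(x)$ is either impossible or imposes $\omega'_{j,i}=\omega_{j,i}$ on a prescribed set of at least $N_n(z,s)-\eta n$ cells. By (P3), for large $n$ its probability is at most
\begin{equation}\label{eq.prob}
e^{-(\La(s)-2\eta)n}.
\end{equation}
This holds when $\omega$ is fixed and $\omega'$ is random. It also holds when $\omega$ is random and $y=T^px$ with $p\ge1$, since the equations $\omega_{j+p,i}=\omega_{j,i}$ for distinct cells are independent events.

If $\kappa=4$, every $z'$ is clear, and \eqref{eq.prob} gives the result.

If $\kappa=3$, take $n=q_{k(l)}$. The long levels of kind $2$ or $4$ then satisfy $k\ge n^2$. So the points that are not clear have measure at most $n2^{1-n^2}$, and the result follows along this sequence.

If $\kappa=2$ take any large $n$, and if $\kappa=1$ take $n=q_{k(l)}$. For each long level with $\kappa_k\notin\cK_\kappa$, the definition of $D_k$ involves a block beyond position $n^2$: the block $A_k'$ for kinds $3$ and $4$, and the block $A_k$ for kind $2$. For almost every $z$ and all large $n$, no such block vanishes at $z$. By Borel--Cantelli we may also assume that adding to $z$ a positive integer at most $e^{\La(s)n}+n$ changes no digit beyond position $n^2$. So $z+p$ is clear for all $1\le p\le e^{(\La(s)-3\eta)n}$. Summing \eqref{eq.prob} over these $p$ gives at most $e^{-\eta n}$, and Borel--Cantelli completes the proof.
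\end{proof}

\subsection{Proof of Theorem~\ref{thmC}}

For $\kappa=0,\dots,4$ and $t\ge0$ define
$$
\tau_\kappa(t)=\sup\{\vep>0:F_\kappa(\vep)>\La(t)\},\qquad\sup\emptyset=0 .
$$
These functions take values in $[0,1]$, are non-increasing, and tend to $0$. For $\kappa\ge1$ the hypotheses give $\tau_0/2\le\tau_\kappa\le\tau_0$, and $\tau_\kappa\le\tau_{\kappa'}$ for all $\kappa'\in\cK_\kappa$. Using left-continuity for the second implication, we have
\begin{equation}\label{eq.tau}
\La(s)<F_\kappa(\vep)\ \Rightarrow\ \tau_\kappa(s)\ge\vep,
\qquad
\La(s)>F_\kappa(\vep)\ \Rightarrow\ \tau_\kappa(s)<\vep .
\end{equation}
Define a symmetric function $\delta_t$ on $\Sigma\times\Sigma$, zero on the diagonal, by $\delta_t(\pm,\kappa)=\tau_\kappa(t)$ and $\delta_t=\tau_0(t)$ on all other pairs of distinct letters. Its values off the diagonal lie in $[\tau_0(t)/2,\tau_0(t)]$, so it satisfies the triangle inequality.

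Consider the vector
$$
\varphi(x)=\Big(v(z)\bmod2,\ \big(\delta_{i+\theta(z)}(\ell_{0,i}(x),\ell)\big)_{i\in\bN,\ \ell\in\Sigma}\Big)
$$
with the supremum norm. Its coordinates lie in $[0,1]$, and those with index $i$ are at most $\tau_0(i)$. So the closure $\cA$ of $\varphi(\Omega)$ is compact and has diameter $1$. Let $f$ be the shift on $X=\cA^{\bN}$, with the metric $d(\alpha,\beta)=\sup_j2^{-j}\|\alpha_j-\beta_j\|$. Put $\Phi(x)=(\varphi(T^jx))_{j\ge0}$ and $\mu=\Phi_*\bP$. Then $\mu$ is ergodic, and $\rho_\mu\ge1$ by \eqref{eq.marker}. All five rates vanish for $\vep>1$, so we fix $\vep\le1$.

Suppose that a cell $(j,i)$ has letters $\ell,\ell'$ and heights $t,t'$ for $x,y$. The distance $\Delta_{j,i}$ between the parts of $\varphi(T^jx)$ and $\varphi(T^jy)$ with index $i$ satisfies
\begin{equation}\label{eq.dist}
\delta_t(\ell,\ell')\le\Delta_{j,i}\le\delta_t(\ell,\ell')+\max|\delta_t-\delta_{t'}| .
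\end{equation}
The first inequality comes from the coordinate indexed by $\ell'$.

\smallskip
\emph{Lower bounds.} Let $s$ be dyadic with $\La(s)<F_\kappa(\vep)$. Suppose first that $\kappa\ge1$. By \eqref{eq.marker}, \eqref{eq.tau} and \eqref{eq.dist}, for every $M$ and all large $n$,
$$
\Phi^{-1}B(\Phi x,n,\vep)\subset V_n(x).
$$
By Lemma~\ref{l.V}, the rate that corresponds to $F_\kappa$ is at least $\La(s)$.

Suppose that $\kappa=0$, and let $\xi$ have $d_n$-diameter less than $\vep$. Given $z$, an atom of $\Phi^{-1}\xi$ determines $N_n(z,s)$ signs, so its conditional measure is at most $2^{-N_n(z,s)}$. Thus $H_\mu(\xi)\ge H_{\bP}(\Phi^{-1}\xi\mid z)\ge n\La(s)$, and $E(\vep)\ge\La(s)$.

\smallskip
\emph{Upper bounds.} Let $s$ be dyadic with $\La(s)>F_\kappa(\vep)$. Choose $\eta>0$ with $\tau_\kappa(s)+\eta<\vep$, and $L$ with $2^{-L}<\vep$. By monotonicity there is a finite set $\Xi$ such that $\tau_0,\dots,\tau_4$ oscillate by less than $\eta$ on each component of $[0,\infty)\setminus\Xi$. By Borel--Cantelli, almost every $z$ has the following property.
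\begin{enumerate}
\item[(P4)] For large $n$, no cell with $j<n$ has height within $2^{-n^{2/3}}$ of $\Xi$.
\end{enumerate}
If moreover $z'\equiv z$ modulo $2^{\lceil n^{2/3}\rceil}$, then the last term in \eqref{eq.dist} is less than $\eta$ for all these cells. So, for $\kappa\ge1$ and all large $n$,
$$
U_{n+L}(x)\subset\Phi^{-1}B(\Phi x,n,\vep).
$$
By Lemma~\ref{l.U}, the rate that corresponds to $F_\kappa$ is at most $\La(s)$.

For $\kappa=0$ put $k=\lceil n^{1/3}\rceil$. Consider the points $x$ such that the conditions in (P2) and (P4) hold for $n$, no block in $[k^2,\infty)$ vanishes at $z$, and $N_n(z,s)\log2\le(\La(s)+\eta)n$. Their measure tends to one. Classify them by $z$ modulo $2^{k^2}$ and by the signs of the $N_n(z,s)$ open cells. Two points in one class have the same letter on each cell with $j<n$ and height less than $s$. By \eqref{eq.dist}, the image of a class under $\Phi$ has $d_{n-L}$-diameter less than $\vep$.

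So at most $2^{k^2}e^{(\La(s)+\eta)n}$ closed sets of $d_{n-L}$-diameter less than $\vep$ cover measure $1-o(1)$. The rest of $X$ is covered by $C^n$ such sets, for a constant $C=C(\vep)$. Hence $E(\vep)\le\La(s)+\eta$, and $\eta$ can be taken arbitrarily small.

\smallskip
The values of $\La$ at dyadic points are dense in $[0,\infty)$, so the two bounds prove the theorem. \qed

\subsection{Proof of Theorem~\ref{thmD}}

Let $I=[1/2,3/4]$. For $i\in\bN$ and $a\in\{-1,0,1,3\}$ put
$$
r_i=\tfrac1{100}\big(\tfrac23\big)^i,\qquad m_i=(i+1)^2,\qquad c_{i,a}=\tfrac12+(20+a)r_i ,
$$
and let $J_{i,a}$ be the closed interval of length $r_i/10$ centered at $c_{i,a}$. Choose a $C^\infty$ function $\psi:\mathbb R\to[0,1]$, supported in $[-1/4,1/4]$, that maps $[-1/20,1/20]$ affinely onto $I$. Choose a $C^\infty$ function $\psi_0:[0,1]\to[0,1]$ that vanishes on $[1/4,1]$ and has $\psi_0(u)=4u$ on $[0,3/16]$. Define
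$$
f(u)=\psi_0(u)+\sum_{i,a}4^{-m_i}\,\psi\Big(\frac{u-c_{i,a}}{r_i}\Big).
$$
The terms have disjoint supports, and $\sum_i4^{-m_i}r_i^{-p}<\infty$ for every $p$. So $f$ is a $C^\infty$ map of $[0,1]$.

A point of $J_{i,a}$ spends its next $m_i$ iterates in $[0,3/16]$ and then returns to $I$. The first return map $g=f^{m_i+1}$ sends $J_{i,a}$ affinely onto $I$, and expands by the factor $5/(2r_i)\ge250$.

Define $\gamma(\pm)=\pm1$, $\gamma(2)=\gamma(4)=0$ and $\gamma(1)=\gamma(3)=3$. For $x\in\Omega$ let $\pi x$ be the unique point with
$$
g^j(\pi x)\in J_{v(z+j),\,\gamma(\ell_{j,0}(x))}\qquad\text{for all }j\ge0 .
$$
Then $g\circ\pi=\pi\circ T$. The $n$th return of $\pi x$ to $I$ occurs at time $t_n=\sum_{j<n}(m_{v(z+j)}+1)$, and $t_n/n\to\bar t=\int t_1\,d\lambda<\infty$ almost everywhere. Spreading $\pi_*\bP$ along the orbits of $f$ gives an ergodic probability $\mu$, carried by $[0,3/16]\cup I$, with $\mu|_I=\pi_*\bP/\bar t$. Its Lyapunov exponent is $\bar t^{-1}\int\log(5/(2r_{v(z)}))\,d\lambda$, which is positive and finite.

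We also have $\rho_\mu\ge1/4$. Otherwise the visits of a typical orbit to $I$ would be periodic, whereas the gaps between them are unbounded.

Put $\sigma_i=1-2^{-i}$, so that $v(z)=i$ exactly when $\sigma_i\le\theta(z)<\sigma_{i+1}$. Given $v(z)=i$, the block $A_k$ vanishes with probability at most $2^{1-k}$. So the cell $(0,0)$ is open with conditional probability at least $3/4$, and $\La(\sigma_i)<\La(\sigma_{i+1})$.

The intervals $(1.1\,r_i,1.9\,r_i)$ cover $(0,1/100)$. We claim that for $\vep$ in the $i$th interval
\begin{equation}\label{eq.gap}
\un h(\vep)\le\La(\sigma_i)/\bar t\qquad\text{and}\qquad\ov b(\vep)\ge\La(\sigma_{i+1})/\bar t .
\end{equation}
Since the interval is open, \eqref{eq.bh} then gives the same upper bound for $\un b(\vep)$ and the same lower bound for $\ov h(\vep)$. Also $h_\mu(f)\ge\ov b(\vep)>0$. So the claim implies the theorem.

For the first inequality, apply Lemma~\ref{l.U} with $\kappa=2$ and $s=\sigma_i$. Choose $L$ with $250^{-L}\le r_i$. Let $n$ be large and $y\in U_{n+L}(x)$, and put $u_j=|g^j\pi x-g^j\pi y|$. For $j<n+L$ we have $v(z'+j)=v(z+j)$, and there are two cases. If the letters of the cell $(j,0)$ agree, then $u_j\le u_{j+1}/250$. If they do not, then $v(z+j)\ge i$ and their values under $\gamma$ differ by one, so $u_j\le1.1\,r_i$. Hence $u_j<\vep$ for all $j\le n$.

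Between the $j$th and the next visit to $I$ the two orbits are within $u_{j+1}/4$ of each other. Thus $\pi y\in B(\pi x,t_n,\vep)$. In particular, $T^px\in U_{n+L}(x)$ implies $R_{t_n}(\pi x,\vep)\le t_p$. Since $t_p/p$ is bounded, the first inequality in \eqref{eq.gap} follows.

For the second, apply Lemma~\ref{l.V} with $\kappa=3$ and $s=\sigma_{i+1}$. Suppose $\pi y\in B(\pi x,t_n+1,\vep)$. The two orbits visit $I$ at the same times up to $t_n$, so $v(z'+j)=v(z+j)$ for $j<n$. By \eqref{eq.marker}, $z'\equiv z$ modulo $2^M$ when $n$ is large. The cells of height less than $s$ are the cells $(j,0)$ with $v(z+j)\le i$. If such a cell, with $j<n$, carried a sign for $x$ and the opposite sign or a letter of $\cK_3$ for $y$, then $|g^j\pi x-g^j\pi y|\ge1.9\,r_i>\vep$. Therefore $y\in V_n(x)$, and
$$
\mu(B(\pi x,t_n+1,\vep))\le\bP(V_n(x)).
$$
This gives the second inequality in \eqref{eq.gap}. \qed

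\section{Applications to entropy, dimension and minimal return times}\label{s.applications}

\subsection{Proof of Corollary~\ref{cor1}}

We use \cite[Proposition 2.2]{Bo72}: for all $\vep,\delta,\beta>0$ there is $c$ such that, for every $x$ and $n$, the set $\{y:d_n(x,y)\le\vep\}$ is covered by at most $ce^{(h^*(\vep)+\beta)n}$ sets of $d_n$-diameter less than $\delta$. Refining each atom of a partition in this way gives $E(\delta)\le E(\vep)+h^*(\vep)$. Letting $\delta\to0$ we obtain $h_\mu(f)\le E(\vep)+h^*(\vep)$, and \eqref{eq.sandwich} gives the first assertion.

If $f$ is entropy-expansive, then $E(\vep)=h_\mu(f)$ for all small $\vep$. When $\rho_\mu>0$, Theorem~\ref{thmB} and Lemma~\ref{l.cover} show that the four rates equal $h_\mu(f)$ for small $\vep$. When $\rho_\mu=0$, they vanish together with the entropy. \qed

\subsection{Proof of Corollary~\ref{cor2}}

If $\rho_\mu=0$, all five functions vanish. Otherwise, by Theorem~\ref{thmB} and Lemma~\ref{l.cover}, each of them lies between $E(3\vep)$ and $E(\vep)$ for $\vep<\rho_\mu$. It remains to note that $\log(3\vep)/\log\vep\to1$. \qed

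\subsection{Proof of Corollary~\ref{cor3}}

By Theorem~\ref{thmB} and Lemma~\ref{l.basic}, $\un h(2\vep)>0$ for small $\vep$. Let $0<a<\un h(2\vep)$. For almost every $x$ there is $m_0$ with $R_m(x,2\vep)\ge e^{am}$ for all $m\ge m_0$.

Suppose $k=S_n(x,\vep)<n$, and choose $y$ such that $y$ and $f^ky$ both lie in $B(x,n,\vep)$. For $j<n-k$,
$$
d(f^{j+k}x,f^jx)\le d(f^{j+k}x,f^{j+k}y)+d(f^j(f^ky),f^jx)<2\vep .
$$
Thus $R_{n-k}(x,2\vep)\le k<n$, and so $n-k\le\max\{m_0,a^{-1}\log n\}$. This proves the first assertion. Under specification, $B(x,n,\vep)$ contains a periodic point of period at most $n+N(\vep)$, as observed in~\cite{Va09}. Hence $S_n(x,\vep)\le n+N(\vep)$. \qed

\begin{thebibliography}{99}

\bibitem{ACS03}
V.~Afraimovich, J.-R. Chazottes, and B.~Saussol.
Pointwise dimensions for Poincar\'e recurrences associated with maps and special flows.
{\em Discrete Contin. Dyn. Syst.}, 9:263--280, 2003.

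\bibitem{Bo72}
R.~Bowen.
Entropy-expansive maps.
{\em Trans. Amer. Math. Soc.}, 164:323--331, 1972.

\bibitem{BK83}
M.~Brin and A.~Katok.
On local entropy.
In {\em Geometric dynamics}, Lecture Notes in Math. 1007, pages 30--38. Springer, 1983.

\bibitem{DK02}
A.~Dembo and I.~Kontoyiannis.
Source coding, large deviations, and approximate pattern matching.
{\em IEEE Trans. Inform. Theory}, 48:1590--1615, 2002.

\bibitem{Do05}
T.~Downarowicz.
Entropy structure.
{\em J. Anal. Math.}, 96:57--116, 2005.

\bibitem{DW04}
T.~Downarowicz and B.~Weiss.
Entropy theorems along times when $x$ visits a set.
{\em Illinois J. Math.}, 48:59--69, 2004.

\bibitem{GS21}
Y.~Gutman and A.~\'Spiewak.
Around the variational principle for metric mean dimension.
{\em Studia Math.}, 261:345--360, 2021.

\bibitem{HY14}
N.~Haydn and F.~Yang.
Entry times distribution for mixing systems.
arXiv:1412.4197.

\bibitem{Ka80}
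A.~Katok.
Lyapunov exponents, entropy and periodic orbits for diffeomorphisms.
{\em Publ. Math. IH\'ES}, 51:137--173, 1980.

\bibitem{Ko98}
I.~Kontoyiannis.
Asymptotic recurrence and waiting times for stationary processes.
{\em J. Theoret. Probab.}, 11:795--811, 1998.

\bibitem{LT18}
E.~Lindenstrauss and M.~Tsukamoto.
From rate distortion theory to metric mean dimension: variational principle.
{\em IEEE Trans. Inform. Theory}, 64:3590--3609, 2018.

\bibitem{LS97}
T.~{\L}uczak and W.~Szpankowski.
A suboptimal lossy data compression based on approximate pattern matching.
{\em IEEE Trans. Inform. Theory}, 43:1439--1451, 1997.

\bibitem{Mi73}
M.~Misiurewicz.
Diffeomorphism without any measure with maximal entropy.
{\em Bull. Acad. Polon. Sci.}, 21:903--910, 1973.

\bibitem{OW93}
D.~Ornstein and B.~Weiss.
Entropy and data compression schemes.
{\em IEEE Trans. Inform. Theory}, 39:78--83, 1993.

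\bibitem{Ro03}
P.-P. Romagnoli.
A local variational principle for the topological entropy.
{\em Ergodic Theory Dynam. Systems}, 23:1601--1610, 2003.

\bibitem{RVZ12}
J.~Rousseau, P.~Varandas, and Y.~Zhao.
Entropy formulas for dynamical systems with mistakes.
arXiv:1011.1115.

\bibitem{Shi22}
R.~Shi.
On variational principles for metric mean dimension.
{\em IEEE Trans. Inform. Theory}, 68:4282--4288, 2022.

\bibitem{Sh93}
P.~Shields.
Waiting times: positive and negative results on the Wyner--Ziv problem.
{\em J. Theoret. Probab.}, 6:499--519, 1993.

\bibitem{Va09}
P.~Varandas.
Entropy and Poincar\'e recurrence from a geometrical viewpoint.
arXiv:0809.2938.

\bibitem{WZ89}
A.~Wyner and J.~Ziv.
Some asymptotic properties of the entropy of a stationary ergodic data source with applications to data compression.
{\em IEEE Trans. Inform. Theory}, 35:1250--1258, 1989.

\bibitem{YK98}
E.-H. Yang and J.~Kieffer.
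On the performance of data compression algorithms based upon string matching.
{\em IEEE Trans. Inform. Theory}, 44:47--65, 1998.

\end{thebibliography}

\end{document}
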